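\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ST}{\mathcal{ST}}
\newcommand{\STD}{\mathcal{ST}_{\mathtt{diff}}}
\newcommand{\diff}{\mathtt{diff}}
\newcommand{\side}{\mathtt{side}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\STRING}{\mathtt{STRING}}
\newcommand{\THREAD}{\mathtt{THREAD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fat}{\mathrm{Fat}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\Fill}{\mathrm{Fill}}
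\newcommand{\Cert}{\mathrm{Cert}}

\begin{document}

\title{Quantifier-free Interpolation of a Theory of Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verification by interpolation needs theories whose quantifier-free fragment is both decidable and closed under interpolation. Word equations with regular constraints have the first property but not the second. Bruttomesso, Ghilardi and Ranise repaired the same defect for arrays by adding a Skolem function.

We show that strings can be repaired as well. For every finite alphabet and every finite set of regular languages, the theory of strings has a conservative expansion by Skolem symbols in which
\begin{enumerate}[(1)]
\item satisfiability of quantifier-free formulae is decidable; and
\item every inconsistent pair of quantifier-free formulae, possibly containing the new symbols, has a computable quantifier-free interpolant.
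\end{enumerate}
There is no restriction on the shape of the equations. The proof presents concatenation by a register automaton, and shows that the incompatibility of two such automata has certificates of bounded width.
\end{abstract}

\maketitle

\section{Introduction}

By Craig's theorem~\cite{Cra}, two inconsistent formulae $A$ and $B$ have an \emph{interpolant}: a formula over their common symbols that follows from $A$ and contradicts $B$. Following McMillan~\cite{McM}, model checkers use interpolants as candidate invariants; see~\cite{Rum} for a survey. They test interpolants for entailment and feed them into new interpolation problems. Hence they need a decidable language that is closed under interpolation.

The quantifier-free theory of extensional arrays is not closed. Bruttomesso, Ghilardi and Ranise~\cite{BGR12} showed that it becomes closed, and stays decidable, when a Skolem function $\diff$ is added. This method has since been carried to richer theories of arrays~\cite{GGKN,RR}. Here we ask whether it can be carried to strings, that is, to word equations with regular constraints. These are decidable by the theorems of Makanin~\cite{Mak} and Schulz~\cite{Sch}, but the inconsistent pair
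\begin{equation}\label{eq:ex}
A\equiv (x=yby\wedge ya=ay),\qquad B\equiv (x=zbzaw\wedge za=az)
\end{equation}
has no quantifier-free interpolant, whichever regular predicates are allowed (Proposition~\ref{prop:fail}). Regular interpolants have been studied in~\cite{Norn,AADK}. We know of no earlier decidable language that contains all word equations and is closed under interpolation.

The obvious repairs do not work. Naming every existential formula by a predicate destroys decidability, since the $\forall\exists$-theory of a free monoid is undecidable~\cite{Dur}. Naming only an interpolant, by a predicate $\theta$ with axioms $A\to\theta$ and $B\to\neg\theta$, gives no evident decision procedure, since the axioms must hold for all of the infinitely many concatenation terms. Moreover, each new symbol creates new inconsistent pairs.

\subsection{Contributions}
Fix a finite alphabet $\Sigma$ and a finite set $\mathcal L$ of regular languages. Let $\ST$ be the set of universal sentences true in $\Sigma^*$, in the signature with concatenation, $\eps$, the letters of $\Sigma$, and a predicate for each $L\in\mathcal L$. A quantifier-free formula is $\ST$-satisfiable iff it has a solution in $\Sigma^*$.

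\begin{theorem}\label{thm:main}
There is a universal theory $\STD\supseteq\ST$, in a computable signature with one auxiliary sort, such that:
\begin{enumerate}[\rm(i)]
\item every model of $\ST$, in particular $\Sigma^*$, expands to a model of $\STD$;
\item the $\STD$-satisfiability of quantifier-free formulae is decidable;
\item $\STD$ admits quantifier-free interpolation, and interpolants are computable.
\end{enumerate}
The algorithms are uniform in $\Sigma$ and $\mathcal L$.
\end{theorem}

By (i), the new symbols do not change the satisfiability of ordinary string constraints, and a proof carried out in $\STD$ is sound for actual strings. By (iii), interpolation can be iterated, so sequence interpolants are computable too.

The proof has two independent ingredients. The first is a family of models of $\ST$ in which concatenation is computed like addition, level by level, with a carry of at most four letters. Constraints then become register automata. The second is a combinatorial theorem: if two such automata can never accept together, then on each input one of them is refuted by keeping track of boundedly many letters per level. The Skolem symbols choose such a refutation.

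\subsection{Plan of the paper}
Section~\ref{sec:prelim} introduces the automata, and Section~\ref{sec:strings} builds the models. Section~\ref{sec:tame} proves the combinatorial theorem. Section~\ref{sec:solver} defines $\STD$ and gives a satisfiability solver, which Section~\ref{sec:interp} turns into an interpolation algorithm. Section~\ref{sec:related} discusses related work and the limits of the result.

\section{Formal preliminaries}\label{sec:prelim}

\subsection{Theories and interpolants}
We work in many-sorted first-order logic with equality. A theory $T$ \emph{admits quantifier-free interpolation} if, whenever $A,B$ are quantifier-free and $A\wedge B$ is $T$-unsatisfiable, there is a quantifier-free $I$ over their common variables such that $T\vdash A\to I$ and $T\vdash I\to\neg B$. Any symbol of $T$ may occur in $I$.

\subsection{Letters and blocks}
Fix a morphism $\mu$ from $\Sigma^*$ onto a finite monoid $M$ such that $L=\mu^{-1}\mu(L)$ for all $L\in\mathcal L$. Adjoin a new zero to $M$, and call the elements of $M\cup\{0\}$ \emph{colours}. The set of \emph{letters} is $\sP=\mathbb N$ with its usual order. The colour $\mu(c)$ of a letter is determined by $c$ modulo $|M|+1$, and all colours occur. We identify $\Sigma$ with a set of letters of the right colours and extend $\mu$ multiplicatively. A word over $\sP$ is \emph{proper} if its colour is not $0$.

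A \emph{valley} is a factor $abc$ with letters $a\ge b<c$. A \emph{block} is a word without valleys; equivalently, it is a strictly increasing word followed by a weakly decreasing one. A block is \emph{closed} if it ends in two letters $ab$ with $a\ge b$.

Cutting every valley $abc$ of a word $w$ between $b$ and $c$ gives the \emph{parse} $w=b_0|\cdots|b_n$. Two consecutive gaps are never both cut. For $w\ne\eps$, the parse is the unique factorization into nonempty blocks such that all but the last are closed and each ends in a letter smaller than the first letter of the next.

Let $\sB$ be the set of blocks. Let $\mathfrak B$ be the structure with sorts $\sP$ and $\sB$, the order of $\sP$, the inclusion $\sP\subseteq\sB$, the colours, and all relations $b_1\cdots b_k=b'_1\cdots b'_l$.

\begin{lemma}\label{lem:local}
The first-order theory of $\mathfrak B$ is decidable.
\end{lemma}
\begin{proof}
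We interpret $\mathfrak B$ in the weak monadic theory of the binary tree, which is decidable~\cite{TW}. Represent the letter $c$ by the node $0^c$, and a finitely supported $f:\sP\to\mathbb N$ by $\{0^c1^{j+1}:\text{bit $j$ of $f(c)$ is }1\}$. Supports and pointwise addition are definable. A monotone word is determined by its Parikh vector, so a block is given by two vectors.

The prefixes of an increasing word with vector $f$ have as vectors those $f'\le f$ for which no letter in the support of $f'$ exceeds a letter in the support of $f-f'$. Decreasing words are symmetric. So the set of vectors of the prefixes of $b_1\cdots b_k$ is definable, and this set determines the word. Finally, finite automata compute $\mu(c)^{f(c)}$ from the bits of $f(c)$ and multiply the results along the branch $0^*$.
\end{proof}

\subsection{Automata on threads}
Put $\sE=\sB^2$ and $\sD=\sB^3$. We identify a closed block $b$ with $(b,\eps,\eps)\in\sD$, and give all other triples the colour $0$. Each colour is taken by infinitely many letters and infinitely many triples. A \emph{naming} is a sequence $\nu=(\nu_i)_{i\ge0}$ of colour-preserving bijections $\nu_i:\sD\to\sP$. Thus $\nu_i$ maps the proper closed blocks onto the proper letters. For $H\ge1$, a \emph{thread} of length $H$ is a sequence $x=(x(0),\dots,x(H-1))\in\sE^H$.

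An \emph{automaton} has finitely many states, each with a number of registers. It has some final states, and a non-final initial state without registers. For each pair of states $p,q$ it has a first-order formula $\delta_{pq}$ of $\mathfrak B$. Given $\nu$ and a tuple $\bar x$ of threads, it may move from the configuration $(p,\bar c)$ at level $i$ to $(q,\nu_i(\bar d))$ at level $i+1$ if
\[
\mathfrak B\models\delta_{pq}(\bar c,\bar d,\bar x(i)).
\]
Here $\bar c$ is a tuple of letters and $\bar d$ a tuple from $\sD$. The automaton accepts if it can reach a final state at level $H$. A relation on threads, depending on $\nu$ and $H$, is \emph{recognizable} if a single automaton accepts it for all $\nu$ and $H$.

Recognizable relations include $=$ and $\ne$. They are effectively closed under $\wedge$, $\vee$ and $\exists$, the last by quantifying inside each $\delta_{pq}$. We always split states so that a state determines the colours of its registers and the equalities among them, and we include these conditions in $\delta_{pq}$.

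\begin{lemma}\label{lem:empty}
A sequence of states beginning with the initial one occurs in a run, for some naming and some input, iff the formulae of its steps are all satisfiable. In particular, it is decidable whether a recognizable relation is empty for all $\nu$ and $H$.
\end{lemma}
\begin{proof}
Choose witnesses $\bar c_i,\bar d_i,\bar x(i)$ for each step separately. The tuples $\bar d_i$ and $\bar c_{i+1}$ have the same colours and equalities, so some $\nu_i$ maps one to the other. Decidability follows from Lemma~\ref{lem:local}.
\end{proof}

\section{The Theory of Strings and its Models}\label{sec:strings}

\begin{proposition}\label{prop:fail}
If $a,b\in\Sigma$ are distinct, the pair \eqref{eq:ex} has no quantifier-free interpolant in $\ST$.
\end{proposition}
\begin{proof}
For $p\ge1$, the word $a^nba^n$ satisfies $A$ and the word $a^nba^{n+p}$ satisfies $B$. Let $I(x)$ be quantifier-free. Choose $n$ larger than the length of its terms, and $p$ with $\mu(a^n)=\mu(a^{n+p})$. Under either substitution for $x$, a term of $I$ can be read off its value from left to right, by comparing the length of the leading run of $a$'s with $n$. So $I$ has the same true equations, and the same true regular atoms, under both.
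\end{proof}

\subsection{Codes and concatenation}
Repeatedly parsing a word and naming its blocks gives a hierarchical description of it. Not every such description comes from a word, and an automaton cannot be expected to check this. We therefore admit all descriptions, and record their defects by extra letters.

A \emph{code} is either a proper block, of \emph{height} $0$, or a triple $\langle l,u,r\rangle$, where $l$ is a proper closed block, $u$ is a code and $r$ is a nonempty proper block. The height of the triple is one more than that of $u$. A block $t$ is written as the sequence $(\eps,t),(\eps,\eps),(\eps,\eps),\dots$, and $\langle l,u,r\rangle$ as $(l,r)$ followed by the sequence of $u$. We identify a code of height less than $H$ with the thread of its first $H$ entries. The set of these threads is recognizable.

Let $\Gamma$ consist of the proper letters and of \emph{markers} $\#_0,\#_1,\dots$ of colour $1$. Consider a sequence of \emph{items}, each a nonempty proper block or a marker $\#_j$ with $j>i$, in which every block other than the last item is closed. Its \emph{$i$-join} is its concatenation, with $\#_i$ inserted between two adjacent blocks whenever the last letter of the first is not smaller than the first letter of the second. The sequence can be recovered from its $i$-join: parse each maximal marker-free factor and erase $\#_i$.

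Fix a naming $\nu$. The \emph{word} $[x]_i\in\Gamma^*$ of a code at level $i$ is defined by
\[
[t]_i=t,\qquad [\langle l,u,r\rangle]_i=\text{the $i$-join of } l,\ \nu_i^{-1}([u]_{i+1}),\ r,
\]
where $\nu_i^{-1}$ acts letter by letter and fixes markers. A block yields at most one item, and a triple yields at least two, from which $l$, $[u]_{i+1}$ and $r$ are recovered. By induction, $x\mapsto[x]_i$ is injective. Let $W_\nu$ be the set of all words $[x]_0$; we identify them with their codes.

\begin{lemma}\label{lem:concat}
$W_\nu$ is a submonoid of $\Gamma^*$ containing $\Sigma^*$. If the greater of the heights of $x,y\in W_\nu$ is $h$, the height of $xy$ lies between $h$ and $h+2$. On codes of height less than $H$, the relations $z=xy$, $x=a$ for $a\in\Sigma\cup\{\eps\}$, and $\mu(x)=e$ for $e\in M$ are recognizable.
\end{lemma}
\begin{proof}
For codes $x,y$ and a proper word $m$ with $|m|\le4$, the \emph{carry}, we define a code $x*_my$ at level $i$ such that
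\begin{equation}\label{eq:carry}
[x*_my]_i=[x]_i\,m\,[y]_i.
\end{equation}
Let $t=x$ if $x$ is a block, and $t=r$ if $x=\langle l,u,r\rangle$. Let $t'=y$ if $y$ is a block, and $t'=l'$ if $y=\langle l',u',r'\rangle$. Parse $tmt'=b_0|\cdots|b_n$, and write $m_{jk}$ for $\nu_i(b_j)\cdots\nu_i(b_k)$. With the inner products taken at level $i+1$, put
\[
x*_my=\begin{cases}
\langle l,\ u*_{m_{0n}}u',\ r'\rangle&\text{if both are triples},\\
\langle l,\ u*_{m_{0,n-1}}\eps,\ b_n\rangle&\text{if only $x$ is a triple},\\
\langle b_0,\ \eps*_{m_{1n}}u',\ r'\rangle&\text{if only $y$ is a triple},\\
\langle b_0,\ \eps*_{m_{1,n-1}}\eps,\ b_n\rangle&\text{if both are blocks and }n\ge1,\\
b_0&\text{if both are blocks and }n=0.
\end{cases}
\]
If $y$ is a triple, then $b_n$ ends in the last two letters of $l'$, so it is closed. A valley of $tmt'$ lies neither in $t$ nor in $t'$, so it ends at one of the $|m|+2\le6$ places following $t$. Hence $n\le3$, and the new carry has length at most $4$.

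At level $i+h$ both arguments are blocks. At the next level both are $\eps$, so $n\le1$ and the following carry is empty. This proves termination and the upper bound on the height. The lower bound is clear from the first three cases.

Equation \eqref{eq:carry} follows by induction. The items of $x*_my$ are those of $x$ followed by those of $y$, with $t,t'$ replaced by $b_0,\dots,b_n$. No marker is inserted between the $b_j$. The first letter of $t$ and the last letter of $t'$ are unchanged, so all other markers stay in place. Taking $i=0$ and $m=\eps$ gives closure under products, and each $a\in\Sigma$ is a code of height $0$.

The automaton for $z=xy$ keeps the carry in its registers. The entry $z(i)$ and the blocks of the next carry are definable in $\mathfrak B$ from $x(i)$, $y(i)$ and the current carry. Each letter is definable in $\mathfrak B$, which handles $x=a$. Finally, $\mu([\langle l,u,r\rangle]_i)=\mu(l)\mu([u]_{i+1})\mu(r)$, so finitely many states suffice to compute the colour.
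\end{proof}

\subsection{Models of $\ST$}
With $L(x)$ read as $\mu(x)\in\mu(L)$, the monoid $W_\nu$ need not satisfy $\ST$. For instance, a word with markers may have the colour of $a^*$ without commuting with $a$. We pass to a submonoid.

A colour $e\in M$ is \emph{fat} if $\mu^{-1}(e)\cap\Sigma^*$ contains a set $p\{v,v'\}^*q$ with $|v|=|v'|$ and $v\ne v'$. The fat colours form a (possibly empty) ideal of $M$. Let $\Fat$ be the set of words of $\Sigma^*$ of fat colour, and $\Thin=\Sigma^*\setminus\Fat$. In a trim deterministic automaton for the words of a colour that is not fat, no state lies on two distinct simple cycles. Therefore $\Thin$ is, effectively, a finite union of languages $u_0v_1^*u_1\cdots v_k^*u_k$ (compare~\cite{SYZS}). Define the submonoid
\[
S_\nu=\Sigma^*\cup\Fat\cdot W_\nu .
\]

\begin{proposition}\label{prop:model}
$S_\nu$ is a model of $\ST$. The set of its elements of height less than $H$ is recognizable.
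\end{proposition}
\begin{proof}
Write $w\in S_\nu$ as $g_0\gamma_1g_1\cdots\gamma_ng_n$ with $g_j\in\Sigma^*$ and $\gamma_j\in\Gamma\setminus\Sigma$. If $n>0$, then $g_0$ is fat. For each fat $g_j$ with $j<n$, form the \emph{chunk} that starts with the shortest fat suffix of $g_j$ and ends with $\gamma_k$, where $k>j$ is least such that $g_k$ is fat or $k=n$. The chunks are disjoint, they cover all the $\gamma_j$, and their colours are fat.

The chunks of a product $ww'$ are those of $w$ and those of $w'$, because $w'$ begins with a fat word unless $w'\in\Sigma^*$. So replacing each chunk by a new letter standing for it is an injective, colour-preserving morphism $S_\nu\to(\Sigma\cup X)^*$, where all letters of $X$ have fat colours.

It now suffices to find, for a finite subset of $(\Sigma\cup X)^*$, a colour-preserving morphism $\varphi$ to $\Sigma^*$ that fixes $\Sigma$ and is injective on the subset. Such a morphism carries a solution of a quantifier-free formula into $\Sigma^*$. Choose $\varphi(\xi)\in p\{v,v'\}^Nq$ at random, independently for each relevant $\xi\in X$, with $p,v,v',q$ witnessing that $\mu(\xi)$ is fat.

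Take two distinct words and cancel their common prefix. Their images differ if one is now empty or if both begin in $\Sigma$. Otherwise one begins with some $\xi\in X$. The other either lies in $\Sigma^*$, and then its image is too short for large $N$, or begins with $u\eta$, where $u\in\Sigma^*$, $\eta\in X$ and $u\eta\ne\xi$. Equality of the images forces the first $N$ letters of $\varphi(\xi)$ to be those of $u\varphi(\eta)$ if $\eta\ne\xi$, and those of $u^\omega$ if $\eta=\xi$. The probability of this tends to $0$ as $N$ grows. So a suitable $\varphi$ exists.

For the second claim, $x\in W_\nu$ lies in $S_\nu$ iff $x\in\Thin$, or $x=yz$ with $z\in W_\nu$ and with $y\in\{\eps\}\cup\Thin\cdot\Sigma$ of fat colour. It remains to express $y\in v^*$. Let $v=\rho^k$ with $\rho$ primitive. In the free monoid $\Gamma^*$ only the powers of $\rho$ commute with $\rho$. So $y\in v^*$ iff $y=\eps$, or $y=s^k$ and $s=\rho s'=s'\rho$ for some $s,s'\in W_\nu$. All witnesses and intermediate products are factors of $x$ in $W_\nu$, so their heights are at most that of $x$. Apply Lemma~\ref{lem:concat}.
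\end{proof}

\section{Tame Systems and their Combinations}\label{sec:tame}

This section is purely combinatorial. Letters form an arbitrary set, without order or colours, which we enlarge when convenient.

\subsection{Systems}
A \emph{track} over a finite interval of \emph{positions} has at each position a finite set of states, each with an arity. A \emph{configuration} is a state with a tuple of letters of that arity. An arbitrary set of \emph{transitions} $\alpha\to\alpha'$ leads from configurations at each position to configurations at the next.

A \emph{system} consists of two tracks $\cA,\cB$ over the same interval. Each pair $(\alpha,\beta)$ of their configurations at the same position is declared \emph{good} or \emph{bad}, subject to:
\begin{enumerate}[(S1)]
\item goodness depends only on the two states and on which entries of $\alpha$ equal which entries of $\beta$;
\item if $(\alpha,\beta)$ is good, $\alpha\to\alpha'$ and $\beta\to\beta'$, then $(\alpha',\beta')$ is good.
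\end{enumerate}
Two \emph{states} are good or bad for each other according to the status of configurations in these states with no common letter. The system has \emph{size} $s\ge1$ if $s$ bounds the arities and the number of states of each track at each position. A \emph{query} consists of sets $F_\cA,F_\cB$ of configurations at the first position and $G_\cA,G_\cB$ at the last, such that all pairs in $F_\cA\times F_\cB$ are good and all pairs in $G_\cA\times G_\cB$ are bad.

A \emph{marking} $K$ assigns a finite set $K_i$ of letters to each position $i$; its \emph{width} is $\max|K_i|$. For $\alpha$ at position $i$, the \emph{template} $\alpha|K$ is obtained by replacing the letters outside $K_i$ with blanks. A \emph{$K$-run} consists of two configurations $\alpha_i^-,\alpha_i^+$ at each position, with
\[
\alpha_i^-|K=\alpha_i^+|K,\qquad \alpha_i^+\to\alpha_{i+1}^- .
\]
So unmarked letters may change between consecutive transitions. The run goes \emph{from $F$} if its first $\alpha_i^-$ is in $F$, and \emph{to $G$} if its last $\alpha_i^+$ is in $G$. A \emph{path} is the sequence of states of an $\emptyset$-run. A marking \emph{blocks} $\cA$ if there is no $K$-run from $F_\cA$ to $G_\cA$, and similarly for $\cB$. Enlarging a marking preserves this. A system is \emph{$C$-tame} if, for every query, some marking of width at most $C$ blocks one of the tracks.

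\begin{theorem}\label{thm:tame}
There is a computable function $C$ such that every system of size $s$ is $C(s)$-tame, whatever its number of positions.
\end{theorem}

Below, \emph{bounded} and \emph{tame} always refer to constants that are computable from the numerical bounds in the hypotheses. We use the following operations.

\emph{Fresh letters.} Letters that occur neither in a transition nor in the query are irrelevant to blocking. We may reserve an infinite set of such \emph{fresh} letters for each track, disjoint for the two tracks. For a template $a$ without fresh letters, $\Fill(a)$ is the set of configurations obtained by filling its blanks with fresh letters of its track. A state is regarded as a template with only blanks. By (S1), the pairs in $\Fill(a)\times\Fill(b)$ are all good or all bad.

\emph{Refinement.} The refinement of a system by $K$ has as states the templates $\alpha|K$, with arity the number of blanks. Transitions, goodness and queries carry over. Its $K'$-runs are the $(K\cup K')$-runs of the original system. Its size is bounded if $K$ has bounded width, and then its tameness implies that of the original. Each old state has a \emph{generic copy}, with only blanks; its other copies have smaller arity.

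\emph{Restriction and reversal.} Restricting to a subinterval, or deleting states, gives a system. So does reversing the order of positions while exchanging good and bad, and this preserves tameness.

\subsection{Combining tame systems}

\begin{lemma}\label{lem:short}
A system of size $s$ with at most $m$ positions is tame.
\end{lemma}
\begin{proof}
Put $N=2sm+1$, and suppose that no marking of width $2sN$ blocks either track. Choose successively runs $\rho_1,\dots,\rho_N$ of $\cA$ and a run $\sigma$ of $\cB$, all from $F$ to $G$. Each is chosen as a $K$-run for the marking by the letters that the earlier ones use at each position.

Write $\rho_j=(\alpha_i^\pm)$ and $\sigma=(\beta_i^\pm)$. They start good and end bad. By (S2), at some position $(\alpha_i^-,\beta_i^-)$ is good and $(\alpha_i^+,\beta_i^+)$ is bad. By (S1), some entries of $\alpha$ and $\beta$ are equal in one of these pairs and not in the other. Their common letter is marked for $\sigma$, so it is the entry of $\rho_j$ that changes. Hence this letter is used at position $i$ by $\rho_j$ and $\sigma$, but by no earlier $\rho_{j'}$. So $\sigma$ uses $N$ distinct pairs (position, letter), whereas it has room for only $2sm$.
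\end{proof}

\begin{lemma}[Contraction]\label{lem:contract}
Take a system of size $s$, a query, and disjoint intervals on each of which the system is $C$-tame. One can delete the interior positions of these intervals and put new transitions between their ends so as to obtain a system with the following property: if it is $C'$-tame, then a marking of width bounded in terms of $s,C,C'$ blocks a track of the original system.
\end{lemma}
\begin{proof}
Intervals with one position are left alone. For another interval $J$, let $a,a'$ be templates of one track at its two ends. Call $(a,a')$ \emph{weak} if some marking of width at most $C$ admits no run across $J$ from $\Fill(a)$ to $\Fill(a')$, and fix such a marking. The new transitions are all pairs in $\Fill(a)\times\Fill(a')$ for which $(a,a')$ is not weak. A violation of (S2) would give a query on $J$ for which neither track can be blocked, so we have a system.

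Suppose that $K^0$ blocks one of its tracks, say $\cA$. Extend $K^0$ by empty sets to the deleted positions. Obtain $K^{j+1}$ from $K^j$ by adding, on each $J$, the markings fixed for all weak pairs whose letters are marked in $K^j$. The width of $K^{2s+1}$ is bounded. We claim that it blocks $\cA$.

Otherwise take a $K^{2s+1}$-run from $F_\cA$ to $G_\cA$. For a given $J$, let $\alpha$ be the source of its first transition in $J$, and $\alpha'$ the target of its last. They have at most $2s$ entries in all. So for some $j\le2s$ we have $\alpha|K^j=\alpha|K^{j+1}=:a$ and $\alpha'|K^j=\alpha'|K^{j+1}=:a'$. The part of the run in $J$ gives a $K^{j+1}$-run from $\Fill(a)$ to $\Fill(a')$, so $(a,a')$ is not weak. Hence some new transition has ends with the same $K^0$-templates as $\alpha,\alpha'$. Doing this for every $J$ gives a $K^0$-run of the contracted system from $F_\cA$ to $G_\cA$, a contradiction.
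\end{proof}

By the two lemmas, \emph{a system made of boundedly many consecutive tame intervals is tame}. The difficulty is to remove the bound on their number.

\subsection{Induction on ranks}
A \emph{barrier} of a track in an interval is a set of states, at positions of that interval, which is met by every path across it. It has \emph{rank} $(d,n)$ if its arities are at most $d$ and at most $n$ of its states, called \emph{top}, have arity $d$. Refinement preserves ranks: the new top states are the generic copies of the old ones. For $r=(d,n)$ with $n\ge1$, put $r^-=(d,n-1)$. We prove the following statement by lexicographic induction on $(r,r')$.

\begin{quote}
$T(r,r')$: Let a system of size $s$ be divided into consecutive \emph{windows} of at most $m$ positions. If every window has a barrier of rank $r$ for $\cA$ and one of rank $r'$ for $\cB$, then the system is tame.
\end{quote}

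The constants are defined by recursion along this well-order, so they are computable. Theorem~\ref{thm:tame} is the case $r=r'=(s,s)$, $m=1$. We first isolate the main case of the induction.

\begin{lemma}\label{lem:early}
Let all components of $r,r'$ be positive, and assume $T$ for all smaller pairs. Take a system as in $T(r,r')$, with a top state $p_j$ of $\cA$ and a top state $q_j$ of $\cB$ in each window $j$. Suppose that some states are called \emph{early}, so that:
\begin{enumerate}[\rm(E1)]
\item all $p_j,q_j$ are early, and predecessors of early states are early;
\item at the position of $p_j$ every early state of $\cB$ is bad for $p_j$, and at the position of $q_j$ every early state of $\cA$ is bad for $q_j$.
\end{enumerate}
Then the system is tame.
\end{lemma}
\begin{proof}
Fix a query. The following definitions for $\cA$ apply symmetrically to $\cB$. The track $\cA$ is \emph{$(j,w)$-alive} if, for every $K$ of width at most $w$, it has a $K$-run from $F_\cA$ across the first $j$ windows through early states. A marking $X$ \emph{confines} $\cA$ up to $j$ if no $X$-run from $F_\cA$ reaches one of $p_1,\dots,p_j$ with all letters unmarked.

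Let $\cA^j_X$ be obtained by restricting $\cA$ to the first $j$ windows, refining by $X$, keeping only the copies of early states, and deleting the generic copies of $p_1,\dots,p_{j-1}$. It has barriers of rank $r^-$ in all windows but the last. Call it \emph{$w$-alive} if every marking of width at most $w$ admits a run across it from $F_\cA$. Directly from the definitions:
\begin{itemize}
\item[$(*)$] if $\cA$ is $(j,w+w')$-alive and $X$, of width at most $w'$, confines $\cA$ up to $j-1$, then $\cA_X^j$ is $w$-alive.
\end{itemize}

\smallskip\noindent\emph{Step 1. There is a computable $f$ such that, if $X$ has width at most $w$ and $\cB^j_X$ is $f(w)$-alive, then a marking of width at most $w+f(w)$ confines $\cA$ up to $j$. The same holds with the tracks exchanged.}

Pair $\cB^j_X$ with the refinement of $\cA$ by $X$ on the first $j$ windows. Append a last position, at which $\cB^j_X$ has one state of arity $0$, reached from all its configurations without fresh letters. At every position, give $\cA$ a new state $\bot$ of arity $0$, bad for everything. Add the transitions $\bot\to\bot$, and transitions to $\bot$ from $\Fill(p_l)$ for $l\le j$, where $p_l$ stands for its generic copy. By (E2), their sources are bad for the sources of all transitions of $\cB^j_X$, so (S2) holds.

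Adding $\bot$ to the barriers keeps the rank $r$. The first $j-1$ windows are therefore tame by $T(r,r'^-)$, and the rest is short. Let $f(w)$ be a tameness constant for the whole. Consider the query from the sets $F$ to the two states at the last position. As $\cB^j_X$ cannot be blocked, some $K$ of width at most $f(w)$ prevents $\cA$ from reaching $\bot$. Then $X\cup K$ confines $\cA$. With the tracks exchanged, use $T(r^-,r')$.

\smallskip\noindent\emph{Step 2. Put $w_0=2s+f(2s)$. There is a bounded $w$ such that, for every $j$, if both tracks are $(j,w)$-alive, then a marking of width at most $w_0$ confines $\cB$ up to $j$.}

We take $w=w_1+w_2$, where $w_1=w_0+f(w_0)$ and $w_2$ is specified below independently of $j$. Argue by induction on $j$, the case $j=0$ being empty. By the induction hypothesis, $(*)$ and Step 1, a marking $X_1$ of width at most $w_1$ confines $\cA$ up to $j$. Using Step 1 again at once would give a width that grows with $j$. Instead we find $X$ of width at most $2s$ such that $\cA^j_X$ is $f(2s)$-alive; Step 1 then gives the width $w_0$. Suppose that there is no such $X$.

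Let $\cA_0$ be the early part of $\cA$ on the first $j$ windows. We build a track $\cC$ of invariants for it. A configuration $\gamma$ of $\cC$ has $s+w_0$ letters. Its state is any rule that decides, from the state of a configuration $\alpha$ of $\cA_0$ and the equalities between entries of $\alpha$ and of $\gamma$, whether $(\alpha,\gamma)$ is good. Let $Z(\gamma)$ be the set of these good $\alpha$. Put $\gamma\to\gamma'$ whenever all transitions of $\cA_0$ from $Z(\gamma)$ lead into $Z(\gamma')$. Then $\cA_0,\cC$ form a system of bounded size. Its query goes from the early part of $F_\cA$ to all final-position configurations of $\cA_0$, and from the $\gamma$ with $Z(\gamma)$ containing that early part to the $\gamma$ with $Z(\gamma)=\emptyset$.

Refine this system by $X_1$ and pass to $\cA^j_{X_1}$. By $T(r^-,r'')$, with a bounded rank $r''$ for $\cC$, the first $j-1$ windows are tame. So the whole is $w_2$-tame for a bounded $w_2$. By $(*)$, $\cA^j_{X_1}$ is $w_2$-alive. Hence some $K$ of width at most $w$ blocks $\cC$.

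Since $\cB$ is $(j,w)$-alive, it has a $K$-run $(\beta_i^\pm)$ from $F_\cB$ across the first $j$ windows through early states. Let $X$ mark its letters; the width is at most $2s$. By assumption, some $K'$ of width at most $f(2s)$ admits no run across $\cA^j_X$. Let $Z_i$ be the set of configurations $\alpha_i^+$ reached by $K'$-runs of $\cA^j_X$ from $F_\cA$. Membership in $Z_i$ depends only on the template for $X\cup K'$, and the last $Z_i$ is empty. Put
\[
Z_i^\pm=\{\alpha\in Z_i:(\alpha,\beta_i^\pm)\text{ is good}\}.
\]
Then $Z_i^\pm=Z(\gamma_i^\pm)$, where $\gamma_i^\pm$ lists the letters of $\beta_i^\pm$ and of $X_i\cup K'_i$, suitably padded, and the rule is the same for both signs. So $\gamma_i^-|K=\gamma_i^+|K$.

Let $\alpha\in Z_i^+$ and $\alpha\to\alpha'$ in $\cA_0$. By (S2), $(\alpha',\beta_{i+1}^-)$ is good. If $\alpha'$ is in a state $p_l$, then by (E2) it shares a letter with $\beta^-_{i+1}$, so it is not in the deleted generic copy. Thus $\alpha'\in Z^-_{i+1}$, which shows $\gamma_i^+\to\gamma_{i+1}^-$. For the same reason, the first $Z_i^-$ contains the early part of $F_\cA$. So $(\gamma_i^\pm)$ is a $K$-run for the query of $\cC$, a contradiction.

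\smallskip\noindent\emph{Step 3.} Let $j\ge0$ be greatest such that both tracks are $(j,w)$-alive. Refine by the marking from Step 2. If there is a window $j+1$, refine also by a marking witnessing that one track is not $(j+1,w)$-alive. Delete the states that no path from $F_\cA$ or $F_\cB$ reaches; this does not affect the query.

The first $j$ windows now have ranks $(r,r'^-)$. After window $j+1$, one track has no early state left, by (E1). So those windows all have ranks $(r^-,r')$, or all have ranks $(r,r'^-)$. The system thus consists of at most three tame intervals, and a bounded marking blocks a track.
\end{proof}

\begin{proof}[Proof of $T(r,r')$, and of Theorem~\ref{thm:tame}]
Let $r=(d,n)$ and $r'=(d',n')$.

\smallskip\noindent\emph{Preparation.} Take states $x,y$, of either track, at positions $i<j$ with $j-i<2m$. Define a query on $[i,j]$ as follows. The set $F$ is $\Fill(x)$ for the track of $x$. For the other track, it consists of the configurations that occur in transitions and whose state is good for $x$. Define the sets $G$ likewise from $y$, with ``bad'' for ``good''. Lemma~\ref{lem:short} gives a blocking marking.

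Refine by the union of all these markings, which has bounded width, and identify the old states with their generic copies. For old states $x,y$ as above we then have:
\begin{enumerate}[(L1)]
\item if $x,y$ are in the same track and are joined by a path, then every path of the other track from a state good for $x$ ends, at position $j$, in a state good for $y$;
\item if $x,y$ are in different tracks, there cannot be both a path from $x$ to a state bad for $y$ and a path from a state good for $x$ to $y$.
\end{enumerate}

\smallskip\noindent\emph{The case $d=0$} (the case $d'=0$ is symmetric). Before the preparation, add a one-position window at each end. In it, each track has a single state of arity $0$, with transitions to $F$ at the left end and from $G$ at the right end. The left pair is good and the right pair is bad. If after the preparation $\cA$ has no path from end to end, it is blocked. Otherwise such a path meets the barriers in states of arity $0$, which are old. Applying (L1) to consecutive ones shows that $\cB$ has no path from end to end.

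A barrier of rank $(d,0)$ with $d\ge1$ has rank $(d-1,sm)$. So we may now assume $d,d',n,n'\ge1$, and that the system has been prepared.

\smallskip\noindent\emph{Reduction to long paths.} For two consecutive windows, form the bipartite graph that joins their top states of $\cA$ when a path connects them. Call the pair \emph{defective} if this graph has no matching of size $n$. By K\"onig's theorem it then has a vertex cover of size less than $n$. This cover, with all the non-top states of both barriers, is a barrier of rank $r^-$ for the union of the two windows.

Choose a maximal family of disjoint defective pairs. It suffices to show that the remaining intervals are tame. Indeed, if the family is nonempty, we can then contract them and attach their ends to neighbouring pairs. This gives windows of at most $2m+4$ positions to which $T(r^-,r')$ applies. Treating $\cB$ in the same way, we may assume that no pair is defective for either track, and by Lemma~\ref{lem:short} that there are at least two windows. The matchings then give top states $p_j$ of $\cA$, one per window, each joined to the next by a path. Likewise they give top states $q_j$ of $\cB$.

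\smallskip\noindent\emph{Early and late states.} Call a state of $\cB$ \emph{late} if a path, possibly trivial, leads to it from a state that is at the position of some $p_j$ and is good for $p_j$. Call it early otherwise. By (L1), at the position of $p_j$ the late states are exactly those good for $p_j$. Make the symmetric definition for $\cA$. Successors of late states are late.

Suppose that $q_j$ is late and $p_{j+3}$ is early. The path from $q_j$ to $q_{j+2}$ passes the position of $p_{j+1}$ in a late state, which is good for $p_{j+1}$. The path from $p_{j+1}$ to $p_{j+3}$ passes the position of $q_{j+2}$ in an early state, which is bad for $q_{j+2}$. This contradicts (L2). The same holds with the tracks exchanged.

So the system consists of windows in which $p_j,q_j$ are both early, then at most three windows, then windows in which both are late. The first part is tame by Lemma~\ref{lem:early}, the second by Lemma~\ref{lem:short}, and the third by Lemma~\ref{lem:early} after reversal.
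\end{proof}

\section{A Solver for Strings with $\diff$}\label{sec:solver}

\subsection{Clashes and certificates}

\begin{definition}
A \emph{clash} $e$ is a pair of automata, recognizing relations $R(\bar x,\bar y)$ and $R'(\bar x,\bar z)$, such that for all $\nu$ and $H$
\[
R(\bar x,\bar y)\wedge R'(\bar x,\bar z)\ \to\ \bigvee_{k,l}y_k=z_l .
\]
Any of the tuples may be empty; an empty disjunction is false.
\end{definition}
By Lemma~\ref{lem:empty}, being a clash is decidable.

\begin{proposition}\label{prop:cert}
From a clash $e$ one can compute a number $C$ and automata for relations $\Cert_e^+(\bar x,\bar v)$ and $\Cert_e^-(\bar x,\bar v)$, with $|\bar v|=C$, such that for all $\nu$ and $H$:
\begin{enumerate}[\rm(a)]
\item for every $\bar x$ there is $\bar v$ satisfying $\Cert_e^+\vee\Cert_e^-$;
\item $\Cert^+_e(\bar x,\bar v)\wedge R(\bar x,\bar y)\to\bigvee_{k,l}y_k=v_l$;
\item $\Cert^-_e(\bar x,\bar v)\wedge R'(\bar x,\bar z)\to\bigvee_{k,l}z_k=v_l$.
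\end{enumerate}
\end{proposition}
\begin{proof}
The \emph{digest} of a thread $y$ is the letter $c_H$, where $c_0=\eps$ and $c_{i+1}=\nu_i(y(i),c_i)$. Conversely, any letter $c_H$ is \emph{decoded} into a thread $v$: for $i=H-1,\dots,0$, write $\nu_i^{-1}(c_{i+1})=(v(i),b)$, and let $c_i$ be the first letter of $b$, or the least letter if $b=\eps$. Decoding the digest of $y$ gives $y$. An automaton can check either computation with one register.

Let $\cA$ be an automaton that reads $\bar x$, guesses $\bar y$, checks $R$, and accepts with exactly the digests of $\bar y$ in its registers. Define $\cB$ likewise from $R'$. Accepting runs of $\cA$ and $\cB$ for the same naming and input end with a common letter.

The \emph{pattern} of a pair of configurations consists of its states and the equalities between entries of the first and of the second. Call a pair good if its pattern is that of a pair reached by $\cA$ and $\cB$ at a common level, for some naming and some common input.

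For fixed $\nu,H,\bar x$, the moves of $\cA$ and $\cB$ form two tracks on the positions $0,\dots,H$. Condition (S1) is clear. For (S2), let $(\alpha,\beta)$ be a good pair of sources of moves at level $i$, and let its pattern be reached at level $j$ with a naming $\nu'$. If $j=0$, the pair itself is reached. Otherwise, since states determine colours and equalities, a colour-preserving permutation of $\sP$ maps the pair reached to $(\alpha,\beta)$. Composing $\nu'_{j-1}$ with it, we reach $(\alpha,\beta)$ itself. Continuing with $\nu_i$ and $\bar x(i)$, we reach any given pair of successors.

Take for $F$ the initial configurations, and for $G$ the fillings of the final states. This is a query, because final configurations without a common letter are bad. By Theorem~\ref{thm:tame}, a marking of width at most a computable $C$ blocks $\cA$ or $\cB$.

A \emph{certificate for $\cA$} consists of $K_0=\emptyset$, sets $K_i\subseteq\sP$ of size $C$ for $1\le i\le H$, and sets $Z_i$ of templates with letters in $K_i$, such that:
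\begin{itemize}
\item $Z_0$ contains the initial configuration;
\item if $\alpha|K\in Z_i$ and $\alpha\to\alpha'$, then $\alpha'|K\in Z_{i+1}$;
\item $Z_H$ contains no final state with only blanks.
\end{itemize}
A marking that blocks $\cA$ yields one: discard its letters outside $\sP$, pad it to size $C$, and let $Z_i$ contain the templates reached by $K$-runs.

Let $\Cert^+_e(\bar x,\bar v)$ say that there is a certificate for $\cA$ such that $\bar v$ lists the decodings of the letters of $K_H$. This is recognizable. An automaton keeps $K_i$ in registers and $Z_i$ in its state. The second condition is first-order in $\mathfrak B$, since it quantifies over the letters of $\alpha$ and over the triples named by the letters of $\alpha'$. Define $\Cert_e^-$ likewise from $\cB$. Then (a) holds.

Given a certificate for $\cA$, every accepting run ends with a letter of $K_H$ in a register. This letter is the digest of some $y_k$, so $y_k$ occurs in $\bar v$. This proves (b), and (c) is symmetric.
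\end{proof}

\subsection{The theory $\STD$}
The signature has the sort $\STRING$, with the symbols of $\ST$, and a sort $\THREAD$. It has a function $\code:\STRING\to\THREAD$. For each clash $e$, it has a predicate $\side_e(\bar x)$ and functions $\diff_{e,1}(\bar x),\dots,\diff_{e,C}(\bar x)$ on $\THREAD$; we write $\diff_e(\bar x)$ for the tuple of their values.

A \emph{standard structure} over $\nu,H$ interprets $\STRING$ as $S_\nu$ and $\THREAD$ as $\sE^H$. It interprets $\code(x)$ as the first $H$ entries of the code of $x$. The remaining symbols are interpreted in any way such that, for all $\bar x$,
\[
\side_e(\bar x)\to\Cert_e^+(\bar x,\diff_e(\bar x)),\qquad
\neg\side_e(\bar x)\to\Cert_e^-(\bar x,\diff_e(\bar x)).
\]
This is possible by Proposition~\ref{prop:cert}(a). As with $\diff$ for arrays, any witness may be chosen, independently for each argument.

Threads describe only strings of height less than $H$. The \emph{headroom} of an assignment is $H$ minus the greatest height of its strings, or $H$ if it has none.

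\begin{definition}
The axioms of $\STD$ are the universal closures of the quantifier-free formulae $\phi$ for which there is $g$ such that $\phi$ holds, in every standard structure, under every assignment to its variables of headroom at least $g$.
\end{definition}

By Proposition~\ref{prop:model}, $\ST\subseteq\STD$.

\begin{lemma}\label{lem:headroom}
A quantifier-free formula is $\STD$-satisfiable iff it has solutions of arbitrarily large headroom in standard structures.
\end{lemma}
\begin{proof}
If $\phi$ has no such solutions, the closure of $\neg\phi$ is an axiom. Conversely, let $\phi$ be unsatisfiable. By Herbrand's theorem it contradicts finitely many instances of axioms by terms in its variables. String terms are concatenations, so by Lemma~\ref{lem:concat} they raise heights by a bounded amount. Hence these instances hold under all assignments of sufficiently large headroom, and $\phi$ fails under them.
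\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\mathcal N\models\ST$. A quantifier-free formula satisfiable in $\mathcal N$ has a solution in $\Sigma^*\subseteq S_\nu$. Letting $H$ grow shows that it is $\STD$-satisfiable. By compactness, $\mathcal N$ embeds in the string sort of a model of $\STD$. No new function takes values in $\STRING$, so $\mathcal N$ together with all the threads of that model is a substructure. It satisfies the universal theory $\STD$.
\end{proof}

\subsection{Deciding satisfiability}
A \emph{record} is a conjunction $\pm\side_e(\bar u)\wedge\diff_e(\bar u)=\bar v$, where $\bar u,\bar v$ are variables; the $\bar u$ are its \emph{arguments}. A \emph{constraint} is a conjunction of records and of \emph{flat literals}
\[
x=a\ \ (a\in\Sigma\cup\{\eps\}),\quad z=xy,\quad \pm L(x),\quad u=\code(x),\quad u=v,\quad u\ne v,
\]
the last two being of either sort. By naming subterms and splitting cases, every quantifier-free formula is equivalent to a disjunction of constraints whose new variables are existentially quantified.

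For a constraint $A$ and $g\ge1$, the \emph{relaxation} $A^g$ is the relation on threads which says that:
\begin{itemize}
\item $H\ge g$, and the string variables are elements of $S_\nu$ of height at most $H-g$;
\item the flat literals hold;
\item each record satisfies $\Cert_e^\pm(\bar u,\bar v)$, according to its sign;
\item two records for the same $e$ with equal arguments have the same sign and equal values.
\end{itemize}
It is recognizable, by Lemma~\ref{lem:concat} and Propositions~\ref{prop:model} and~\ref{prop:cert}. The Skolem symbols are chosen independently at each argument. So the tuples in $A^g$ are exactly the solutions of $A$, of headroom at least $g$, in the standard structures over $\nu,H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Modify the automaton for $A^1$ so that it may enter a second phase, in which the entries of all string variables must be $(\eps,\eps)$. By Lemma~\ref{lem:empty}, $A$ has solutions of arbitrarily large headroom iff the finite graph of satisfiable steps has accepting paths with arbitrarily long second phases. This is decidable. Conclude by Lemma~\ref{lem:headroom}.
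\end{proof}

If $A$ is unsatisfiable, we can also compute a $g\ge1$ for which $A^g$ is always empty.

\section{The Interpolation Algorithm for Strings with $\diff$}\label{sec:interp}

\subsection{Interpolating metarules}
We transform an inconsistent pair $(A,B)$, with a designated set of \emph{shared} variables, and rebuild an interpolant over those variables afterwards. Every other variable occurs on one side only, and is called \emph{local}. The following rules are instances or combinations of the metarules of~\cite{BGR12}. Their soundness is immediate.
\begin{enumerate}[(M1)]
\item For a term $t$ over shared variables, add $v=t$ to both sides, with $v$ a new shared variable. An interpolant $I$ for the new pair gives $I[t/v]$.
\item For an atom $\psi$ over shared variables, add $\psi$ to both sides in one branch and $\neg\psi$ in another. Interpolants $I_1,I_2$ give $(\psi\wedge I_1)\vee(\neg\psi\wedge I_2)$.
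\item If $A$ entails $\bigvee_k\psi_k$, where no $\psi_k$ contains a local variable of $B$, branch to the pairs $(A\wedge\psi_k,B)$. Interpolants $I_k$ give $\bigvee_kI_k$. The symmetric rule for $B$ gives $\bigwedge_kI_k$.
\item If a side contains $y=x$ with $y$ local and $x$ shared, replace $y$ by $x$. The interpolant is unchanged.
\end{enumerate}
By (M1) and (M2) we can \emph{share a record}: given $e$ and shared variables $\bar u$, we add the same record with arguments $\bar u$ and new shared values to both sides, branching on its sign.

\subsection{The interpolating solver}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By flattening and (M3), we may assume that $A$ and $B$ are constraints. By (M1), we may assume that for each shared string variable $x$ both contain $u=\code(x)$ for a shared $u$. Call a local variable \emph{critical} if it is an argument of a record. The algorithm recurses on the number of critical variables.

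\smallskip\noindent\fbox{Step 1} For each record of $A$ or $B$ whose arguments are all shared, share a record with the same $e$ and the same arguments. This creates no critical variable.

\smallskip\noindent\fbox{Step 2} Let $\bar x$ be the shared thread variables, and $\bar y,\bar z$ the critical variables of $A,B$. Use (M3) to guess, for each critical variable, whether it equals some variable of $\bar x$. If one does, apply (M4) and recurse. In the remaining branch, $A$ and $B$ assert that all critical variables differ from all of $\bar x$.

\smallskip\noindent\fbox{Step 3} Compute $g\ge1$ such that $(A\wedge B)^g$ is always empty. We claim that
\begin{equation}\label{eq:clash}
A^g\wedge B^g\ \to\ \bigvee_{k,l}y_k=z_l .
\end{equation}
Suppose that an assignment satisfies $A^g$ and $B^g$ but no equation $y_k=z_l$. Take a record of $A$ and a record of $B$, for the same clash, whose arguments have equal values. A critical variable equals neither a shared variable nor a critical variable of the other side. So all these arguments are shared. By Step 1, both records agree in sign and values with a record that belongs to both sides, and hence with each other. So the assignment satisfies $(A\wedge B)^g$, which is impossible.

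Project $A^g$ onto $(\bar x,\bar y)$ and $B^g$ onto $(\bar x,\bar z)$. The variables $\bar x$ determine the shared strings, since $g\ge1$. So by \eqref{eq:clash} the two projections form a clash $e$.

\smallskip\noindent\fbox{Step 4} Share a record $\pm\side_e(\bar x)\wedge\diff_e(\bar x)=\bar v$. Consider the branch with positive sign. By Proposition~\ref{prop:cert}(b), every solution of the enlarged $A$ with headroom at least $g$ satisfies $\bigvee_{k,l}y_k=v_l$. So the enlarged $A$ entails this disjunction in $\STD$. Apply (M3) and (M4). Each resulting pair has fewer critical variables, and we recurse. If $\bar y$ is empty there are no such pairs, and the interpolant of this branch is $\bot$. The branch with negative sign is symmetric, using Proposition~\ref{prop:cert}(c); if $\bar z$ is empty, its interpolant is $\top$.

\smallskip
Every pair produced is again inconsistent, all branchings are finite, and every recursive call has fewer critical variables. So the algorithm terminates, and the metarules yield a quantifier-free interpolant.
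\end{proof}

\subsection{An example}
After flattening, the pair \eqref{eq:ex} has no records, and hence no critical variables. Step 3 produces a clash $e$ with the single input $u=\code(x)$. Step 4 closes the positive branch with $\bot$ and the negative branch with $\top$. The interpolant simplifies to $\neg\side_e(\code(x))$.

The same happens for every conjunction of literals of $\ST$. The functions $\diff_{e,l}$ are needed when interpolants are reused. If $A$ applies $\side_e$ to a local string and $B$ applies it to another, the two strings may be forced to coincide. Step 4 then provides shared terms that denote the code of that string.

\section{Related work and Conclusions}\label{sec:related}

\subsection{Satisfiability}
Word equations with regular constraints are decidable by~\cite{Mak,Sch}. Our proof does not use these results, but Section~\ref{sec:strings} owes much to the recompression method of Je\.z~\cite{Jez}: the bounded carry is the counterpart of his equations of bounded size. Codes follow the hierarchical, locally consistent encodings of Mehlhorn, Sundar and Uhrig~\cite{MSU}. What we add is a monoid in which every code is an element and every naming gives a bounded carry. This is what allows new predicates to be defined once for all formulae. Lemma~\ref{lem:local} is a variant of Maurin's theorem on multiplication with the order restricted to primes~\cite{Mau}. The automata are a variant of those of Kaminski and Francez~\cite{KF}, with guessing.

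\subsection{Interpolation}
The plan of restoring interpolation by Skolem symbols, and the metarules, come from~\cite{BGR12}. Later work treats arrays with length~\cite{GGKN}, arrays with pointwise relations~\cite{RR}, and interpolation by axiom instantiation~\cite{TWi}. Proposition~\ref{prop:cert} is a form of the equality interpolating condition of~\cite{YM,BGR14}, and Section~\ref{sec:interp} uses it in the manner of those papers.

For strings, Abdulla et al.~\cite{Norn} give a semi-decision procedure for interpolation. Abdulla, Atig, Dave and Krishna~\cite{AADK} ask whether two straight-line constraints, which may contain transducers, have a regular or a piecewise testable separator. In that setting the class of separators is fixed and an interpolant may not exist. Here the language is enlarged so that one always does.

The proof of Lemma~\ref{lem:short} adapts the familiar argument of Blum and Impagliazzo~\cite{BI} on conflicting certificates. Theorem~\ref{thm:tame} is close in subject to Colcombet's conjecture that disjoint register automata have unambiguous separators; see~\cite{Col,Pio}, and~\cite{KLT} for complementary automata without guessing. We need only that two certificate relations cover all inputs, and we construct no unambiguous separator.

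\subsection{Conclusions and Future Work}
Word equations with regular constraints lie in a decidable quantifier-free language that is closed under interpolation. By Bacsich's theorem~\cite{Bac}, a proof of which is given in~\cite{BGR12}, $\STD$ also has the amalgamation property.

The result has limits. The signature is infinite, and it depends on the finite set $\mathcal L$ of regular languages, which must be fixed in advance. For formulae containing the new symbols, satisfiability refers to all models of $\STD$, and not only to expansions of $\Sigma^*$. We give no useful complexity bound. Length constraints are absent; a recent preprint~\cite{Len} shows that adding them to word equations already makes satisfiability undecidable. It remains open whether finitely many Skolem symbols suffice, and whether $\Sigma^*$ has a single expansion whose own existential theory is decidable and closed under quantifier-free interpolation.

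\begin{thebibliography}{99}\small
\bibitem{Norn} P.~A. Abdulla, M.~F. Atig, Y.-F. Chen, L.~Hol\'ik, A.~Rezine, P.~R\"ummer, J.~Stenman. String constraints for verification. CAV 2014.
\bibitem{AADK} P.~A. Abdulla, M.~F. Atig, V.~Dave, S.~N. Krishna. On the separability problem of string constraints. CONCUR 2020.
\bibitem{Bac} P.~D. Bacsich. Amalgamation properties and interpolation theorems for equational theories. \emph{Algebra Universalis} 5, 1975.
\bibitem{BI} M.~Blum, R.~Impagliazzo. Generic oracles and oracle classes. FOCS 1987.
\bibitem{BGR12} R.~Bruttomesso, S.~Ghilardi, S.~Ranise. Quantifier-free interpolation of a theory of arrays. \emph{Log. Methods Comput. Sci.} 8(2:04), 2012.
\bibitem{BGR14} R.~Bruttomesso, S.~Ghilardi, S.~Ranise. Quantifier-free interpolation in combinations of equality interpolating theories. \emph{ACM Trans. Comput. Log.} 15(1), 2014.
\bibitem{Col} T.~Colcombet. Unambiguity in automata theory. DCFS 2015.
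\bibitem{Cra} W.~Craig. Three uses of the Herbrand--Gentzen theorem in relating model theory and proof theory. \emph{J. Symb. Log.} 22, 1957.
\bibitem{Dur} V.~G. Durnev. Undecidability of the positive $\forall\exists^3$-theory of a free semigroup. \emph{Siberian Math. J.} 36, 1995.
\bibitem{GGKN} S.~Ghilardi, A.~Gianola, D.~Kapur, C.~Naso. Interpolation results for arrays with length and MaxDiff. \emph{ACM Trans. Comput. Log.} 24(4), 2023.
\bibitem{Jez} A.~Je\.z. Recompression: a simple and powerful technique for word equations. \emph{J. ACM} 63(1), 2016.
\bibitem{KF} M.~Kaminski, N.~Francez. Finite-memory automata. \emph{Theoret. Comput. Sci.} 134, 1994.
\bibitem{KLT} B.~Klin, S.~Lasota, S.~Toru\'nczyk. Nondeterministic and co-nondeterministic implies deterministic, for data languages. FoSSaCS 2021.
\bibitem{Mak} G.~S. Makanin. The problem of solvability of equations in a free semigroup. \emph{Mat. Sbornik} 103, 1977.
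\bibitem{Mau} F.~Maurin. The theory of integer multiplication with order restricted to primes is decidable. \emph{J. Symb. Log.} 62, 1997.
\bibitem{McM} K.~L. McMillan. Interpolation and SAT-based model checking. CAV 2003.
\bibitem{MSU} K.~Mehlhorn, R.~Sundar, C.~Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. \emph{Algorithmica} 17, 1997.
\bibitem{Pio} R.~Pi\'orkowski. Scoped MSO, register automata, and expressions: equivalence over data words. arXiv:2602.13120, 2026.
\bibitem{RR} R.~Raya, C.~Ringeissen. Towards quantifier-free interpolation in array languages with unbounded data specifications. arXiv:2607.05126, 2026.
\bibitem{Rum} P.~R\"ummer. Craig interpolation in program verification. arXiv:2602.08532, 2026.
\bibitem{Len} \emph{Satisfiability of word equations with length constraints is undecidable}. Preprint, arXiv:2612.13897, 2026.
\bibitem{Sch} K.~U. Schulz. Makanin's algorithm for word equations: two improvements and a generalization. IWWERT 1990.
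\bibitem{SYZS} A.~Szilard, S.~Yu, K.~Zhang, J.~Shallit. Characterizing regular languages with polynomial densities. MFCS 1992.
\bibitem{TW} J.~W. Thatcher, J.~B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Math. Systems Theory} 2, 1968.
\bibitem{TWi} N.~Totla, T.~Wies. Complete instantiation-based interpolation. \emph{J. Automat. Reason.} 57, 2016.
\bibitem{YM} G.~Yorsh, M.~Musuvathi. A combination method for generating interpolants. CADE 2005.
\end{thebibliography}

\end{document}
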